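\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathcal{N}}
\def\C{\mathcal{C}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}

\title{Exact order of normal approximation and a third moment theorem for compound Hawkes functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
Let $F$ be the integral of a non-negative deterministic function against a compensated marked linear Hawkes process with kernel $\phi$, normalized to have unit variance. We show that the Wasserstein and Kolmogorov distances from $F$ to the normal law are both comparable, with absolute constants, to $|\E[e^{iF}]-e^{-1/2}|$. The kernel may be subcritical, critical or supercritical, and no moment beyond the second is needed. When $\|\phi\|_1<1$ we deduce the bound $C\,\E[F^3]/\sqrt{1-\|\phi\|_1}$, which contains no variance term. The factor of $\E[F^3]$ has the optimal order for every subcritical kernel, and no such bound holds for any other kernel. For compound Hawkes processes we obtain matching upper and lower rates, uniformly up to and including criticality.
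\end{abstract}

\noindent{\bf Key words:} Hawkes processes; normal approximation; third moment theorem; reverse Berry--Esseen inequality.\\
{\em Mathematics Subject Classification (2020):} 60G55, 60F05, 60E07.

\section{Introduction}

The Malliavin--Stein method on the Poisson space \cite{PSTU} was brought to point processes with a stochastic intensity by Torrisi \cite{Torrisi}. It was developed in \cite{HHKR,KPR} to quantify the central limit theorem of \cite{Bacry} for the linear Hawkes process $H$, whose intensity is
\begin{equation}\label{eq:lambda}
\lambda_t=\mu+\int_{(0,t)}\phi(t-s)\,dH_s .
\end{equation}
Give the points of $H$ independent marks with law $\nu$, and consider, for a deterministic function $z$, the integral
\begin{equation}\label{eq:I}
F=I(z):=\int_{\R_+\times\R}z(t,x)\big(H(dt,dx)-\lambda_t\,dt\,\nu(dx)\big).
\end{equation}
Suppose that $\E[F^2]=1$, and let $\N$ be standard normal. For $\|\phi\|_1<1$ and $z\ge0$, the main estimate of Khabou, Privault and R\'eveillac \cite[Theorem~3.1]{KPR} reads
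\begin{equation}\label{eq:KPR}
d_W(F,\N)\le \E[|V|]+\E[F^3],\qquad V:=1-\int_{\R_+\times\R}z(t,x)^2\lambda_t\,dt\,\nu(dx).
\end{equation}

Several extensions have followed. Coutin, Massat and R\'eveillac \cite{CMR} treat non-linear Hawkes processes. For deterministic integrands their bound keeps the variance term $\E[|V|]$ and has $\E\int|z|^3\lambda$ as its second term. Massat obtains functional versions \cite{Massat1} and rates for the integrated intensity \cite{Massat2}. Khabou and Torrisi \cite{KT} view compound sums as first order Poisson integrals over the space of clusters, and bound the Wasserstein and Kolmogorov distances by absolute moments of the contribution of a cluster. These results are upper bounds, and their applications to Hawkes processes concern the subcritical case.

\medskip

In this paper we determine the true order of the left-hand side of \eqref{eq:KPR}. We write $A\lesssim B$, or $A=O(B)$, when $|A|\le CB$ for an \emph{absolute} constant $C$, and $A\asymp B$ when $A\lesssim B\lesssim A$. Theorem~\ref{th:exact} states that, for every locally integrable kernel and every $z\geq0$,
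\begin{equation}\label{eq:intro1}
d_W(F,\N)\asymp d_K(F,\N)\asymp\big|\E[e^{iF}]-e^{-1/2}\big| .
\end{equation}
In Theorem~\ref{th:third} we use this to decide when the variance term in \eqref{eq:KPR} can be removed. We have
\begin{equation}\label{eq:intro2}
d_W(F,\N)+d_K(F,\N)\lesssim\frac{\E[F^3]}{\sqrt{1-\|\phi\|_1}} ,
\end{equation}
the factor $(1-\|\phi\|_1)^{-1/2}$ has the optimal order for each subcritical kernel, and the third moment does not control the distance for any kernel with $\|\phi\|_1\ge1$. For all kernels, $\E[|V|]$ can be replaced by $\E[\min(|V|,V^2)]$, at the cost of an absolute constant. Theorems~\ref{th:compound} and~\ref{th:fast} give exact rates for compound Hawkes processes, uniformly over $\|\phi\|_1\le1$.

\medskip

Two-sided estimates of this kind go back to Hall \cite{Hall} and Hall and Barbour \cite{HB} for independent summands. On a fixed Wiener chaos the rate is given by the third and fourth cumulants \cite{BBNP,NP}, and a third moment theorem for quadratic variations of Gaussian sequences is proved in \cite{NV}.

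As in \cite{KT}, we start from the cluster representation of Hawkes and Oakes \cite{HO}, which shows that $F$ is infinitely divisible. This does not suffice for \eqref{eq:intro1} or \eqref{eq:intro2}. The L\'evy measure of $F$ may charge both half-lines even if $z\ge0$, and for a general infinitely divisible law the odd moments may cancel while a lattice effect remains. The two main steps are Lemma~\ref{lem:tau}, which rules out the cancellation, and Lemma~\ref{lem:high}, which rules out the lattice effect.

\medskip

Section~\ref{sec:prelim} sets up the notation and the cluster representation. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. The facts that hold for all infinitely divisible laws are proved in Appendix~\ref{sec:app}.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Hawkes functionals and distances}

Throughout, $\mu>0$, $\phi:\R_+\to\R_+$ is locally integrable, and $\nu$ is a probability measure on $\R$. The marked point process $H$ starts empty at time $0$ and has compensator $\lambda_t\,dt\,\nu(dx)$, where $\lambda$ is given by \eqref{eq:lambda} and $H_t:=H([0,t]\times\R)$. Set
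$$
\psi:=\sum_{n\ge1}\phi^{*n},\qquad U(t):=1+\int_0^t\psi(s)\,ds .
$$
The function $U$ is finite, as $\int_0^te^{-cs}\phi(s)\,ds<1$ for large $c$, and $\E[\lambda_t]=\mu U(t)$. We let
$$
\ell_0(dt,dx):=\mu\,dt\,\nu(dx),\qquad \ell(dt,dx):=\mu U(t)\,dt\,\nu(dx),
$$
and write $\ell(f)$ for $\int f\,d\ell$, and similarly for other measures. The integral \eqref{eq:I} is defined for $z\in L^2(\ell)$. It is centered, with variance $\ell(z^2)$.

The Kolmogorov distance $d_K$ is the uniform distance between distribution functions. The distance $d_W(F,F')$ is the supremum of $|\E[h(F)]-\E[h(F')]|$ over the $1$-Lipschitz functions $h$, and $d_{k,\infty}(F,F')$ is the same supremum over the $C^k$ functions with $\max_{1\le i\le k}\|h^{(i)}\|_\infty\le1$. The letter $d$ stands for either $d_W$ or $d_K$. Finally,
$$
\Delta(F):=\big|\E[e^{iF}]-e^{-1/2}\big| .
$$

\subsection{The cluster representation}

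We call $z$ \emph{regular} if it vanishes outside $E:=[0,T]\times\R$ for some $T$, and $\sup_t\int z(t,x)^2\nu(dx)<\infty$. Given such a $T$, we restrict all measures to $E$ and define the kernel
$$
Kf(t,x):=\int_t^T\!\!\int_\R f(s,y)\,\phi(s-t)\,\nu(dy)\,ds .
$$
For a measurable $\theta:E\to[0,1]$, let $\theta K$ be the kernel $f\mapsto\theta\cdot Kf$, and set
$$
G_\theta:=\sum_{n\ge0}(\theta K)^n,\qquad \ell_\theta(f):=\ell_0(G_\theta f),\qquad G:=G_1 .
$$
Both $G_\theta$ and $\ell_\theta$ increase with $\theta$. We have $G1(t,x)=U(T-t)$ and $\ell_1=\ell$, so that $\ell(Kf)\le\ell(f)$ for $f\ge0$. If $f$ is bounded then $K^nf\to0$ uniformly, and therefore
\begin{equation}\label{eq:resolvent}
f=G_\theta(f-\theta Kf),\qquad \ell_0(f)=\ell_\theta(f-\theta Kf).
\end{equation}

The cluster $\C_\xi$ of $\xi=(t,x)\in E$ is the counting measure of $\xi$ and all its descendants, when each point $\xi'$ independently has a Poisson process of children with intensity $K(\xi',\cdot)$. By \cite{HO}, $H$ is on $E$ the sum of independent clusters whose roots form a Poisson process with intensity $\ell_0$. Conditioning on the first generation, and using monotone convergence in the number of generations, gives
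\begin{equation}\label{eq:moments}
\E[\C_\xi(f)]=Gf(\xi),\qquad \E[\C_\xi(f)^2]=G\big((Gf)^2\big)(\xi),\qquad f\ge0 .
\end{equation}
For regular $z$, let
$$
Y_\xi=Y_\xi(z):=\C_\xi(z-Kz).
$$
This is the value at time $T$ of the square integrable martingale that starts from $z(\xi)$ at time $t$ and integrates $z$ against the compensated point process of the descendants of $\xi$. Its quadratic variation, initial value included, is $\C_\xi(z^2)$. We often omit $\xi$ and regard expectations as functions on $E$. Thus
\begin{equation}\label{eq:Y}
\E[Y]=z,\qquad \E[Y^2]=Gz^2,\qquad \E[|Y|]\le2G|z| .
\end{equation}
By \eqref{eq:lambda}, $F=I(z)=H(z-Kz)-\ell_0(z)$ is the compensated sum of the variables $Y$ over the roots. Likewise, $Y_\xi-z(\xi)$ is their compensated sum over the children of $\xi$. With $g_u:=\E[e^{iuY}-1-iuY]$, the exponential formula for Poisson processes yields
\begin{equation}\label{eq:cf}
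\E[e^{iuF}]=\exp\big(\ell_0(g_u)\big),\qquad \E[e^{iuY}]=\exp(iuz+Kg_u).
\end{equation}
The second identity is a form of the known Volterra equation for the Fourier transform of a Hawkes process, see \cite{HO,HX}. The first shows that $F$ is infinitely divisible with L\'evy measure
$$
\Pi(dy):=\int_E\P(Y_\xi\in dy)\,\ell_0(d\xi).
$$
If in addition $\sup_t\int z(t,x)^4\nu(dx)<\infty$, then
\begin{equation}\label{eq:34}
\int y^4\,\Pi(dy)\lesssim\ell\big((Gz^2)^2\big)<\infty,\qquad
\E[F^3]=\int y^3\,\Pi(dy)=\ell\big(z^3+3z\,KGz^2\big).
\end{equation}
The first relation follows from the Burkholder--Davis--Gundy (BDG) inequality and \eqref{eq:moments}. The second is obtained by iterating the identity $\E[Y^3]=z^3+3zK\E[Y^2]+K\E[Y^3]$.

\section{Main results}\label{sec:main}

\subsection{A general two-sided estimate}

\begin{theorem}\label{th:exact}
Let $\ell(z^2)=1$ and $F:=I(z)$.
\begin{description}
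\item{(i)} We have $\Delta(F)\lesssim d(F,\N)\lesssim\Delta(I(|z|))$, and $d_{k,\infty}(F,\N)\asymp\Delta(F)$ for all $k\ge2$.
\item{(ii)} In particular, if $z\ge0$ then
$$
d_W(F,\N)\asymp d_K(F,\N)\asymp\big|\E[e^{iF}]-e^{-1/2}\big| .
$$
\end{description}
\end{theorem}

\begin{remark}
The sign condition in (ii) cannot be dropped. Take $\phi=0$, $\mu=1$, symmetric marks $\pm1$ and $z(t,x)=x\1_{[0,T]}(t)/\sqrt T$ with $T\ge1$. Then $\Delta(F)\asymp1/T$, whereas $d(F,\N)\gtrsim1/\sqrt T$ because $F$ takes its values in $T^{-1/2}\mathbb Z$.

Part (ii) also covers functionals with deterministic centering. Indeed, $H(h)-\ell(h)=I(Gh)$ for regular $h\geq0$, and $\int_0^T(\lambda_t-\E[\lambda_t])\,dt=I(G1-1)$.
\end{remark}

\begin{theorem}[Third moment theorem]\label{th:third}
Let $z\ge0$, $\ell(z^2)=1$, $F:=I(z)$ and $L:=\ell(\min(z^2,|z|^3))$. In each bound below, the moments of $F$ that appear are assumed to exist.
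\begin{description}
\item{(i)} If $\|\phi\|_1<1$, then
$$
d(F,\N)\lesssim\frac{\E[F^3]}{\sqrt{1-\|\phi\|_1}}\qquad\mbox{and}\qquad L\lesssim d(F,\N)\lesssim\frac{L}{1-\|\phi\|_1}.
$$
\item{(ii)} Fix $\phi$, and let $C^*(\phi)$ be the supremum of $d(F,\N)/\E[F^3]$ over all $\mu$, $\nu$ and $z$ as above. Then $C^*(\phi)\asymp(1-\|\phi\|_1)^{-1/2}$ if $\|\phi\|_1<1$, and $C^*(\phi)=\infty$ otherwise.
\item{(iii)} For every kernel, with $V$ as in \eqref{eq:KPR},
$$
d(F,\N)\lesssim\E[F^3]+\E\big[\min(|V|,V^2)\big]\qquad\mbox{and}\qquad d(F,\N)\lesssim\E[F^3]+\big(\E[F^4]-3\big).
$$
\end{description}
\end{theorem}

\begin{remark}
By scaling, (i) gives for any variance $\E[F^2]>0$ and any $\gamma>0$
$$
d_W\big(F,\N(0,\gamma^2)\big)\le\big|\gamma-\sqrt{\E[F^2]}\big|+\frac{C\,\E[F^3]}{\E[F^2]\sqrt{1-\|\phi\|_1}} .
$$
Unlike in \eqref{eq:KPR}, we do not compute the absolute constants. The last bound in (iii) is linear in the fourth cumulant. For general infinitely divisible laws one only has its square root \cite{AJ}, and the example above shows that the square root is then needed.
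\end{remark}

\subsection{Exact rates for compound Hawkes processes}

Let $S_T:=\sum_{i=1}^{H_T}X_i$, where the $X_i$ are the marks, normalized by $\E[X_1^2]=1$. Assume that $\|\phi\|_1\le1$, and set $N_T:=\E[H_T]$,
$$
F_T:=\frac{S_T-\E[X_1]\int_0^T\lambda_t\,dt}{\sqrt{N_T}},\qquad
n_T:=\mu\Big(T(1-\|\phi\|_1)+\int_0^\infty\min(t,T)\,\phi(t)\,dt\Big).
$$
The number $n_T$ plays the role of a sample size.

\begin{theorem}\label{th:compound}
If $X_1\ge0$, then for all $T>0$
$$
d(F_T,\N)\asymp\min\left\{1,\ \E\Big[X_1^2\min\Big(1,\frac{|X_1|}{\sqrt{N_T}}\Big)\Big]+\frac{\E[|X_1|]}{\sqrt{n_T}}+\frac1{n_T}\right\}.
$$
The upper bound holds for marks of arbitrary sign. If $X_1\equiv1$, then $d(F_T,\N)\asymp\min(1,n_T^{-1/2})$.
\end{theorem}

\begin{remark}
Since the constants are absolute, $\mu$, $\phi$ and $\nu$ may depend on $T$. For unit marks, $F_T$ is asymptotically normal if and only if $n_T\to\infty$. For fixed $\mu$ and a fixed critical kernel this means $\int_0^\infty t\phi(t)\,dt=\infty$, in agreement with the distinction between weakly and strongly critical processes of Horst and Xu \cite{HX}. If $\|\phi\|_1=1$ and $\int_t^\infty\phi$ is of order $t^{-\alpha}$ with $0<\alpha<1$, the exact rate is $T^{-(1-\alpha)/2}$.
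\end{remark}

With the normalization of \cite[Theorem~3.4]{KPR} we get the following.

\begin{corollary}\label{cor}
Let $X_1\ge0$, $\|\phi\|_1<1$ and $\gamma^2:=\mu/(1-\|\phi\|_1)$. The ratio of
$$
d_W\Big(\frac{S_T-\E[X_1]\int_0^T\lambda_t\,dt}{\sqrt T},\N(0,\gamma^2)\Big)
$$
to
$$
\E\Big[X_1^2\min\Big(1,\frac{X_1}{\sqrt T}\Big)\Big]+\int_0^\infty\min\Big(1,\frac tT\Big)\phi(t)\,dt
$$
lies, for all $T>0$, between two positive constants that depend only on $\mu$ and $\|\phi\|_1$.
\end{corollary}

In particular, the rate $T^{-1/2}$ requires $\E[X_1^3]<\infty$, so the second moment hypothesis in the arXiv statement of \cite[Theorem~3.4]{KPR} has to be strengthened.

Our last result concerns the faster rate $1/T$, which is obtained in \cite[Theorem~3.7]{KPR} for the distance $d_{4,\infty}$ and subcritical kernels with a first moment.

\begin{theorem}\label{th:fast}
Assume that $\E[X_1]=\E[X_1^3]=0$, $\E[X_1^4]<\infty$ and $n_T\ge1$. Then
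$$
\frac1{n_T}\lesssim d_{k,\infty}(F_T,\N)\lesssim\frac{\E[X_1^4]}{n_T},\qquad k\ge2 .
$$
If moreover $\limsup_{|u|\to\infty}|\E[e^{iuX_1}]|<1$, then $1/n_T\lesssim d(F_T,\N)\le C_\nu/n_T$, where $C_\nu$ depends only on $\nu$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Technical lemmata}

In this subsection $z$ is regular, $\ell(z^2)=1$ and $F=I(z)$. By Lemma~\ref{lem:ID}, $\Delta(F)\asymp\eps_1+|\eps_2|$, where
\begin{equation}\label{eq:eps}
\eps_1:=\int\Big(\cos y-1+\frac{y^2}2\Big)\Pi(dy)\asymp\int\min(y^2,y^4)\,\Pi(dy),\qquad
\eps_2:=\int(y-\sin y)\,\Pi(dy).
\end{equation}
We compare these numbers with two quantities that depend only on $|z|$. Let
$$
w:=\max(-1,\min(z,1)),\qquad q:=\E\big[e^{-\C(w^2)}\big],\qquad p:=1-q,\qquad \sigma:=w^2+Kp .
$$
Conditioning on the first generation shows that $q=e^{-\sigma}$. Put $r:=\sigma-p\ge0$ and
$$
\rho:=1-\ell_0(p),\qquad \tau:=\ell_q(|w|p).
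$$
We will use the elementary inequalities
\begin{equation}\label{eq:elem}
\tfrac12(1-e^{-x})^2\le1-(1+x)e^{-x}\le(1-e^{-x})^2,\qquad x(1-e^{-x})\le2(x-1+e^{-x}),
\end{equation}
for $x\geq0$. The first two follow from $1-(1+x)e^{-x}=\sum_{k\ge2}(1-e^{-x})^k/(k(k-1))$, and the last by differentiation.

\begin{lemma}\label{lem:basic}
With $L:=\ell(\min(z^2,|z|^3))=\ell(|w|^3)+\ell(z^2-w^2)$, we have:
\begin{itemize}
\item[(i)] $\max(w^2,p)\le\min(1,\sigma)\le2p$ and $p\le Gw^2$;
\item[(ii)] $\rho=\ell(z^2-w^2)+\ell(r)$, \ $\ell(p^2)\le\ell(p\sigma)\le2\rho$ \ and \ $\ell(|z-w|)\le\rho$;
\item[(iii)] $(w^2+p^2)/6\le p-qKp\le w^2+p^2$ \ and \ $G_q(w^2+p^2)\le6p$;
\item[(iv)] $(\ell-\ell_q)(z^2)\le3\rho$ \ and \ $L\le2\tau+4\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $p=1-e^{-\sigma}$ and $p\le\E[\C(w^2)]$. Since $p-Kp=w^2-r$, \eqref{eq:resolvent} gives $\ell_0(p)=\ell(w^2-r)$, which is the identity in (ii). The rest of (ii) follows from $p\sigma\le2r$, see \eqref{eq:elem}, and $|z-w|\le z^2-w^2$.

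Next, $p-qKp=1-(1+\sigma)e^{-\sigma}+qw^2$ lies between $p^2/2+qw^2$ and $p^2+w^2$, and $w^2=qw^2+pw^2\le qw^2+2p^2$. Together with \eqref{eq:resolvent} this proves (iii).

Finally, $1-\rho=\ell_q(p-qKp)\le\ell_q(z^2)+2\rho$, which is the first bound in (iv). It implies $\ell(|w|^3)\le\ell_q(|w|^3)+3\rho\le2\tau+3\rho$, and the second bound follows.
\end{proof}

\begin{lemma}\label{lem:rho}
We have $\eps_1\asymp\rho$.
\end{lemma}

\begin{proof}
Let $\chi(y):=\sqrt{1+y^2}-1$, so that $\chi(y)^2\asymp\min(y^2,y^4)$. Let $Y^*$ be the supremum of the modulus of the martingale that ends at $Y$, and let $Q:=\C(z^2)$. As $\chi$ is convex, Doob's $L^2$ inequality gives $\E[\chi(Y)^2]\asymp\E[\chi(Y^*)^2]$. The BDG inequality for the moderate convex function $\chi^2$, see \cite[Chapter~VII]{DM}, states that $\E[\chi(Y^*)^2]\asymp\E[\chi(\sqrt Q)^2]$. Hence $\eps_1\asymp\ell_0(\E[\min(Q,Q^2)])$.

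On the other hand $\ell_0(\E[Q])=1$, so $\rho=\ell_0(\E[Q-1+e^{-\C(w^2)}])$. If $Q\le1$ then $\C(w^2)=Q$, and the variable inside the expectation is comparable to $Q^2$. If $Q>1$, it lies between $Q-1+e^{-Q}\geq Q/e$ and $Q$.
\end{proof}

For the next two lemmata, fix $u\ge1$ and define the bounded functions
$$
\alpha:=\E[1-\cos(uY(w))],\qquad\beta:=\E[uY(w)-\sin(uY(w))],\qquad a:=K\alpha,\qquad b:=K\beta .
$$
By \eqref{eq:cf} applied to $w$, we have $\E[e^{iuY(w)}]=e^{-a+i(uw-b)}$, that is,
\begin{equation}\label{eq:ab}
\alpha=1-e^{-a}\cos(uw-b),\qquad \beta=uw-e^{-a}\sin(uw-b).
\end{equation}
The map $y\mapsto e^{iy}-1-iy$ is $2$-Lipschitz and $Y$ is linear in $z$. By \eqref{eq:Y} and Lemma~\ref{lem:basic}(ii), the function $g_u$ associated with $z$ therefore satisfies
\begin{equation}\label{eq:clip}
\big|\ell_0(g_u)+\ell_0(\alpha)+i\ell_0(\beta)\big|\le4u\,\ell(|z-w|)\le4u\rho .
\end{equation}

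\begin{lemma}\label{lem:tau}
We have $|\eps_2|\lesssim\tau+\rho$. If $z\ge0$, then also $\tau\lesssim|\eps_2|+\rho$.
\end{lemma}

\begin{proof}
We take $u=1$.

\smallskip\noindent\emph{Step 1: pointwise upper bounds.}
Let $Q:=\C(w^2)$. Stop the martingale that ends at $Y(w)$ as soon as its quadratic variation is at least $1$, and call $Y'$ the terminal value of the stopped martingale. Since $|w|\le1$, we have $\E[Y']=w$, $\E[Y'^2]\le\E[\min(Q,2)]$ and $\P(Y'\ne Y(w))\le\P(Q\ge1)$. Hence
$$
|\alpha+i\beta|=\big|\E[e^{iY(w)}]-1-iw\big|\le2\P(Q\ge1)+\tfrac12\E[\min(Q,2)]\lesssim\E[1-e^{-Q}]=p ,
$$
and so
\begin{equation}\label{eq:absigma}
a+|b|\lesssim Kp\le\sigma .
\end{equation}

\noindent\emph{Step 2: the main term of $\eps_2$.}
Let $f:=w-e^{-a}\sin w=(w-\sin w)+(1-e^{-a})\sin w$. This function has the sign of $w$, and
\begin{equation}\label{eq:f}
|f|\asymp|w|\big(w^2+\min(1,a)\big)\lesssim|w|p .
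\end{equation}
By \eqref{eq:ab},
$$
\beta-qK\beta=f+e^{-a}\big(\sin w-\sin(w-b)-b\big)+(e^{-a}-q)b .
$$
Here $|\sin w-\sin(w-b)-b|\le|b|\min(2,w^2+b^2)$ and $|e^{-a}-q|\le\min(1,a+\sigma)$. By \eqref{eq:absigma} and Lemma~\ref{lem:basic}(i), the last two terms are thus $O(p\sigma)$. We integrate against $\ell_q$ and use \eqref{eq:resolvent}, \eqref{eq:clip} and Lemma~\ref{lem:basic}(ii) to get
\begin{equation}\label{eq:eps2}
\eps_2=\ell_q(f)+O(\rho).
\end{equation}
With \eqref{eq:f}, this proves the first assertion. For the second it remains to show that $\tau\lesssim\ell_q(|f|)+\rho$.

\smallskip\noindent\emph{Step 3: a lower bound on $a$.}
We claim that, for an absolute constant $C$,
\begin{equation}\label{eq:alow}
\alpha-a\ge w^2/12-Cp\sigma .
\end{equation}
By \eqref{eq:absigma} there is an absolute $\sigma_0\in(0,1)$ such that $|w-b|\le1$ and $a\le1/2$ wherever $\sigma\le\sigma_0$. At these points,
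$$
\alpha-a=e^{-a}\big(1-\cos(w-b)\big)-(a-1+e^{-a})\ge\frac{(w-b)^2}6-\frac{a^2}2\ge\frac{w^2}{12}-\frac{b^2}6-\frac{a^2}2 ,
$$
and $a^2+b^2\lesssim\sigma^2\lesssim p\sigma$. At the other points, $w^2+a\lesssim\sigma\lesssim p\sigma$. This proves \eqref{eq:alow}.

Let $h:=G(p\sigma)$, so that $Kh\le h$ and $\ell_0(h)\le2\rho$. Applying $KG$ to \eqref{eq:alow} and using $Gw^2\ge p$, we find $a\ge Kp/12-Ch$. Consequently $Kp\lesssim h$ on the set $B:=\{a<Kp/24\}$.

\smallskip\noindent\emph{Step 4: the contribution of $B$.}
We use the domination principle of potential theory. Let $k_0:=\1_B|w|\min(1,Kp)$ and $k:=G_qk_0$, so that $k=k_0+qKk$. Since $k_0\le2|w|p\le w^2+p^2$, Lemma~\ref{lem:basic}(iii) gives $k\le6p$. On $B$ we therefore have $k\le7Kp\le C'h$, with $C'$ absolute. Outside $B$ we have $k-C'h\le K(k-C'h)$. Thus
$$
(k-C'h)_+\le K\big((k-C'h)_+\big)\quad\mbox{on }E,
$$
and iterating gives $(k-C'h)_+=0$. It follows that $\ell_q(k_0)=\ell_0(k)\le2C'\rho$.

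Finally, $|w|p\le|w|(w^2+\min(1,Kp))\lesssim|f|+k_0$ by \eqref{eq:f} and the definition of $B$. Hence $\tau\lesssim\ell_q(|f|)+\rho$.
\end{proof}

\begin{lemma}\label{lem:high}
There is an absolute constant $c>0$ such that
$$
\big|\E[e^{iuF}]\big|\le2\exp\big(-c\min(u^2,1/\rho)\big)\qquad\mbox{for}\quad1\le|u|\le\frac1{48(\rho+\tau)} .
$$
\end{lemma}

\begin{proof}
By symmetry we may take $u\ge1$. By \eqref{eq:clip} it suffices to prove that $A:=\ell_0(\alpha)\gtrsim\min(u^2,1/\rho)$. Set
$$
j:=\big|1-e^{-a+i(uw-b)}\big|,\qquad\theta:=qe^{-a},\qquad\omega:=|w|+p .
$$
Each of $\alpha$, $1-e^{-a}$ and $|\beta-uw|$ is at most $j$. Moreover
$$
j^2=(1-e^{-a})^2+2e^{-a}\big(1-\cos(uw-b)\big),
$$
so \eqref{eq:ab} and \eqref{eq:elem} give $\alpha-\theta K\alpha\ge\alpha-ae^{-a}\ge j^2/2$. By \eqref{eq:resolvent} and Lemma~\ref{lem:basic}(iii),
\begin{equation}\label{eq:energy}
G_\theta(j^2)\le2\alpha\le2j,\qquad \ell_\theta(j^2)\le2A,\qquad G_\theta(\omega^2)\le12p .
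\end{equation}

We have two bounds on $\beta$. The first is $|\beta|\le u|w|+j$. For the second we use that the sine is $1$-Lipschitz and that $|y-\sin y|\le y^2$:
$$
|\beta|\le e^{-a}|b|+|uw-e^{-a}\sin(uw)|\le e^{-a}K|\beta|+uj|w|+u^2w^2 .
$$
Averaging the two bounds with weights $p$ and $q$ gives
$$
|\beta|-\theta K|\beta|\le uj\omega+u^2\omega^2 .
$$
We apply $G_\theta$ and use the Cauchy--Schwarz inequality and \eqref{eq:energy}. This yields $|\beta|\le u\sqrt{24jp}+12u^2p$. As $u|w|\le j+|\beta|$, we obtain $|w|\le j/u+\sqrt{24jp}+12up$. Multiplying by $|w|$ and using $|w|y\le w^2/4+y^2$ twice,
$$
w^2\le2j^2/u^2+48jp+24u|w|p .
$$
On the other hand, Lemma~\ref{lem:basic}(iii) gives $qKp\le p$ and
$$
p-\theta Kp=p-qKp+(1-e^{-a})qKp\le w^2+p^2+jp .
$$
We combine the last two displays and integrate against $\ell_\theta\le\ell_q\le\ell$. By \eqref{eq:resolvent}, \eqref{eq:energy} and $\ell(p^2)\le2\rho$,
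$$
1-\rho=\ell_\theta(p-\theta Kp)\le2\rho+\frac{4A}{u^2}+98\sqrt{A\rho}+24u\tau .
$$
Since $3\rho+24u\tau\le1/2$, one of $4A/u^2$ and $98\sqrt{A\rho}$ is at least $1/4$.
\end{proof}

The last lemma is specific to $F_T$, which equals $I(z)$ for $z(t,x)=x\1_{[0,T]}(t)/\sqrt{N_T}$.

\begin{lemma}\label{lem:renewal}
Let $\|\phi\|_1\le1$, take this $z$, and write $U:=U(T)$ and $N:=N_T=\ell(1)$.
\begin{itemize}
\item[(i)] We have $N/U^2\le n_T\le4N/U^2$, \ $KGz^2\le U/N$ \ and \ $\int p(t,x)\nu(dx)\le U/N$.
\item[(ii)] If $\rho\le1/2$, then $\ell(p)\ge U/32$ and $U^2/N\lesssim\rho$. In all cases, $\rho\gtrsim\min(1,1/n_T)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ We use a classical truncation argument, see \cite{Erickson}. Let $\zeta_i$ be i.i.d.\ variables in $(0,\infty]$ with density $\phi$ on $(0,\infty)$. Then $U(\cdot)$ is their renewal function, so it is non-decreasing and subadditive. Hence $\mu TU/2\le N\le\mu TU$. The first index $\iota$ with $\zeta_1+\dots+\zeta_\iota\ge T$ has mean $U$, and $T\le\sum_{i\le\iota}\min(\zeta_i,T)\le2T$. As $n_T=\mu\E[\min(\zeta_1,T)]$, Wald's identity gives $\mu T\le Un_T\le2\mu T$, and the bounds on $n_T$ follow. The other two bounds follow from $KGz^2(t,x)=(U(T-t)-1)/N$ and $p\le Gz^2$.

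$(ii)$ If $\rho\le1/2$ then $\ell_0(p)\ge1/2$. By (i), the times $t\le T/8$ contribute at most $\mu TU/(8N)\le1/4$ to $\ell_0(p)$. Hence $\ell(p)\ge U(T/8)/4\ge U/32$, and $2\rho\ge\ell(p^2)\ge\ell(p)^2/N\gtrsim U^2/N$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:exact}}

Suppose first that $z$ is regular, and let $\eta:=\rho+\tau>0$. This number is the same for $z$ and $|z|$. Lemmas~\ref{lem:rho}, \ref{lem:tau} and~\ref{lem:ID}(i) give
\begin{equation}\label{eq:eta}
\rho\lesssim\Delta(F)\lesssim\rho+\tau\asymp\Delta(I(|z|)).
\end{equation}
We claim that
\begin{equation}\label{eq:upper}
d(F,\N)\lesssim\rho+\tau .
\end{equation}
As $d(F,\N)\le2$, we may assume that $\Lambda:=1/(48\eta)\ge1$. We apply Lemma~\ref{lem:ID}(iii), in which $u_0^2\gtrsim1/\Delta(F)\gtrsim1/\eta$. By Lemma~\ref{lem:high}, for an absolute $c'>0$,
$$
d(F,\N)\lesssim\eta+\eta^{-1}e^{-c'/\eta}\lesssim\eta .
$$
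This proves \eqref{eq:upper}, and hence $d(F,\N)\lesssim\Delta(I(|z|))$.

For general $z$, let $z_n:=c_n\max(-n,\min(z,n))\1_{\{t\le n\}}$, where $c_n\to1$ is chosen so that $\ell(z_n^2)=1$. Then $I(z_n)\to F$ and $I(|z_n|)\to I(|z|)$ in $L^2$. Under this convergence $\Delta$ is continuous and $d(\cdot,\N)$ is lower semicontinuous, so the upper bound passes to the limit. Moreover $F$ is infinitely divisible, as a limit of such variables, and the remaining assertions follow from Lemma~\ref{lem:ID}(ii). \hfill$\Box$

\subsection{Proof of Theorem~\ref{th:third}}

Along the sequence $z_n$ above, $L$ converges and $V$ converges in $L^1$. If $F\in L^k$ for $k=3$ or $4$, then $I(z_n)\to F$ in $L^k$, by the BDG inequality and dominated convergence. Since $d(F,\N)\asymp\Delta(F)$, we may assume in (i) and (iii) that $z$ is bounded and regular. Then $d(F,\N)\asymp\rho+\tau$ by \eqref{eq:eta}. As $p$ and $w^2$ are both at most $Gz^2$, \eqref{eq:34} shows that
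\begin{equation}\label{eq:bythird}
\max\big\{L,\ \ell(wp),\ \ell(w^2\sqrt p)\big\}\le\ell(z\,Gz^2)\le\E[F^3].
\end{equation}

\noindent$(i)$ Let $m:=\max(\|\phi\|_1,1/2)$ and $\delta:=1-m\asymp1-\|\phi\|_1$. Consider the convex function $\chi(x):=\int_0^x\min(1,y/\delta)\,dy$. Since $K1\le m$ and $\chi(0)=0$, Jensen's inequality gives $\chi(Kp)\le K(\chi(mp))/m$. We multiply the identity $w^2=p-Kp+r$ by $\chi'(p)$, use $\chi'(p)(p-Kp)\ge\chi(p)-\chi(Kp)$, and integrate. As $\ell(Kf)\le\ell(f)$ for $f\geq 0$, we get
$$
\ell\big(w^2\chi'(p)\big)\ge\ell\Big(\chi(p)-\frac{\chi(mp)}m+r\chi'(p)\Big).
$$
By convexity, $\chi(p)-\chi(mp)/m\ge0$. Where $p\ge\delta$, the integrand on the right is thus at least $r$. Where $p<\delta\le1/2$, we have $\chi(p)-\chi(mp)/m=p^2/2$ and $r=-\log(1-p)-p\le p^2$. Therefore $\ell(r)\le2\ell(w^2\min(1,p/\delta))\le2\delta^{-1/2}\ell(w^2\sqrt p)$, and
\begin{equation}\label{eq:sub}
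\rho+\tau\le L+2\delta^{-1/2}\ell(w^2\sqrt p)+\ell(wp).
\end{equation}
The third moment bound now follows from \eqref{eq:bythird}.

Jensen's inequality also shows that $K$ has norm at most $m^{1/3}$ on $L^{3/2}(\ell)$. Since $p\le Gw^2$, we get $\|p\|_{L^{3/2}(\ell)}\le3\delta^{-1}L^{2/3}$. By H\"older's inequality, $\ell(wp)\le3L/\delta$ and $\ell(w^2\sqrt p)\le(3/\delta)^{1/2}L$. Hence \eqref{eq:sub} gives $\rho+\tau\lesssim L/\delta$. The lower bound $L\lesssim\rho+\tau$ is Lemma~\ref{lem:basic}(iv).

\medskip\noindent$(ii)$ Only the lower bounds remain. Let $\|\phi\|_1\le1$, fix $T$ and write $U=U(T)$. Choose $\mu$ such that $N_T=U^2$. Let $X_1$ equal $\sqrt U$ with probability $1/U$, and $0$ otherwise. Lemma~\ref{lem:renewal} gives $n_T\le4$ and $d(F_T,\N)\gtrsim\rho\gtrsim1$, while by \eqref{eq:34}
$$
\E[F_T^3]\le\frac{\E[X_1^3]+3U\E[X_1]}{\sqrt{N_T}}=\frac4{\sqrt U}.
$$
So $C^*(\phi)\gtrsim\sqrt{U(T)}$. As $T\to\infty$, $U(T)$ tends to $1/(1-\|\phi\|_1)$, which is infinite if $\|\phi\|_1=1$.

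Now let $\|\phi\|_1>1$. Then $U$ grows at least exponentially, since $U(nt)\ge(\int_0^t\phi)^n$. Fix $c\in(0,1)$, take $z:=c\1_{[T-1,T]}(t)$, and choose $\mu$ such that $\ell(z^2)=1$. Then $\mu\le1/(c^2U(T-1))$, so $\rho\ge1-\mu T\ge1/2$ for large $T$. On the other hand $\E[F^3]\le3\ell(z\,Gz^2)\le3cU(1)$. Since $c$ is arbitrary, $C^*(\phi)=\infty$.

\medskip\noindent$(iii)$ By Taylor's formula, $|\eps_1-i\eps_2|\le\frac16|\int y^3\Pi(dy)|+\frac1{24}\int y^4\Pi(dy)$. The two integrals are the third and fourth cumulants of $F$. Hence, whatever the sign of $z$,
\begin{equation}\label{eq:cum}
\Delta(F)\lesssim|\E[F^3]|+\big(\E[F^4]-3\big),
\end{equation}
which gives the second bound.

For the first, let $\Psi(y):=\min(|y|,y^2)$ and $W:=1-H(w^2)\le1$. The exponential formula gives $\E[e^W]=e^{\rho}$, and $e^y-1-y\le\Psi(y)$ for $y\le1$. Hence $\rho\le\E[W]+\E[\Psi(W)]\le L+\E[\Psi(W)]$. Now
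$$
W=V+\int(z^2-w^2)\lambda_t\,dt\,\nu(dx)-I(w^2),
$$
and $\Psi(y_1+y_2+y_3)\le9\sum_i\Psi(y_i)$. Therefore
$$
\E[\Psi(W)]\lesssim\E[\Psi(V)]+\ell(z^2-w^2)+\ell(w^4)\le\E[\Psi(V)]+L .
$$
We conclude by \eqref{eq:bythird}, which bounds both $L$ and $\tau$ by $\E[F^3]$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{th:compound}}

We use the notation of Lemma~\ref{lem:renewal}. Here $L=\E[X_1^2\min(1,|X_1|/\sqrt N)]$ and $U^2/N\asymp1/n_T$. From $p\le\sigma\le w^2+U/N$ and $r\le\sigma^2/2$ we get
$$
\rho\le L+\frac{U^2}N,\qquad\tau\le L+\frac{U\,\E[|X_1|]}{\sqrt N}.
$$
With \eqref{eq:upper} and $d(F_T,\N)\le2$, this is the upper bound.

Let $X_1\ge0$, so that $d(F_T,\N)\asymp\rho+\tau$. For the lower bound we may assume that $\rho\le1/192$. Lemmas~\ref{lem:basic}(iv) and~\ref{lem:renewal}(ii) give $L+U^2/N\lesssim\rho+\tau$. The measures $\ell_q$ and $\ell-\ell_q$ are products of a measure in $t$ with $\nu$. Hence $(\ell-\ell_q)(1)=N(\ell-\ell_q)(z^2)\le3\rho N$, and by Lemma~\ref{lem:renewal}
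$$
\ell_q(p)\ge\frac U{32}-3\rho N\cdot\frac UN\ge\frac U{64}.
$$
For fixed $t$, both $w$ and $p=1-e^{-w^2-Kp}$ are non-decreasing in $x\ge0$, and $w$ does not depend on $t$. Chebyshev's association inequality and Lemma~\ref{lem:basic}(ii) give
$$
\tau\ge\frac{\ell(w)}N\,\ell_q(p)\ge\frac{\ell(z)-\rho}N\cdot\frac U{64}=\frac1{64}\Big(\frac{U\,\E[X_1]}{\sqrt N}-\frac{\rho U}N\Big).
$$
As $U/N\le U^2/N\lesssim1$, we obtain $\E[X_1]/\sqrt{n_T}\lesssim\rho+\tau$, which completes the lower bound. If $X_1\equiv1$, then $L\le N^{-1/2}\le2n_T^{-1/2}$, and the last assertion follows. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor}}

In this proof only, constants may depend on $\mu$ and $\|\phi\|_1$. Let $\gamma_T^2:=N_T/T\in[\mu,\gamma^2]$, so that the distance to be estimated is $D_T:=d_W(\gamma_TF_T,\gamma\N)$. We have
$$
b_T:=\gamma^2-\gamma_T^2=\mu\int_0^\infty\min(1,t/T)\,\psi(t)\,dt\asymp\int_0^\infty\min(1,t/T)\,\phi(t)\,dt .
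$$
Indeed $\min(1,\cdot/T)$ is subadditive, so its integral against $\phi^{*n}$ is at most $n\|\phi\|_1^{n-1}$ times its integral against $\phi$. The triangle inequality gives $|D_T-\gamma_Td_W(F_T,\N)|\le b_T/\gamma$. Moreover $|\E[e^{iuF_T}]|\ge e^{-u^2/2}$ by \eqref{eq:cf}, so $D_T\ge e^{-\gamma_T^2/2}-e^{-\gamma^2/2}\gtrsim b_T$. Hence $D_T\asymp d_W(F_T,\N)+b_T$. By Theorem~\ref{th:third}(i), $d_W(F_T,\N)\asymp L\asymp\E[X_1^2\min(1,X_1/\sqrt T)]$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{th:fast}}

The lower bounds follow from Theorem~\ref{th:exact}(i), \eqref{eq:eta} and Lemma~\ref{lem:renewal}(ii). Since $KGz^2$ does not depend on the mark, \eqref{eq:34} gives $\E[F_T^3]=0$. It also gives
$$
\E[F_T^4]-3\lesssim\ell\big((z^2+U/N)^2\big)\lesssim\frac{\E[X_1^4]+U^2}N\lesssim\frac{\E[X_1^4]}{n_T}.
$$
By \eqref{eq:cum}, $d_{k,\infty}(F_T,\N)\asymp\Delta(F_T)\lesssim\E[X_1^4]/n_T$.

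Under the additional assumption, there is $c_\nu\in(0,1]$ such that $|\E[e^{ivX_1}]|\le\exp(-c_\nu\min(1,v^2))$ for all $v$. Let $\kappa:=c_\nu\min(U^{-2},u^2/N)$. We condition on $H_T$ in $F_T=S_T/\sqrt N$, and then use the exponential formula and \eqref{eq:moments}:
$$
\big|\E[e^{iuF_T}]\big|\le\E[e^{-\kappa H_T}]\le\exp\Big(-\kappa N+\frac{\kappa^2NU^2}2\Big)\le\exp\Big(-\frac{c_\nu}8\min(n_T,u^2)\Big).
$$
It remains to apply Lemma~\ref{lem:ID}(iii) with $\Lambda=n_T$, noting that $u_0^2\gtrsim n_T/\E[X_1^4]$. \hfill$\Box$

\appendix
\section{Elements of Fourier analysis for infinitely divisible laws}\label{sec:app}

Let $F$ be any centered infinitely divisible random variable with unit variance, L\'evy measure $\Pi$ and characteristic function $\varphi$. Define $\eps_1$ and $\eps_2$ by \eqref{eq:eps}. The quantity $\eps_1+|\eps_2|$ is the analogue of the truncated moment functional of \cite{Hall,HB}, and the arguments below are of a classical kind. We exclude the trivial case $\Pi=0$.

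\begin{lemma}\label{lem:ID}
Write $\Delta=\Delta(F)$.
\begin{itemize}
\item[(i)] We have $\Delta\asymp\eps_1+|\eps_2|$.
\item[(ii)] We have $\Delta\lesssim d(F,\N)$, and $d_{k,\infty}(F,\N)\asymp\Delta$ for $k\ge2$.
\item[(iii)] There is an absolute $c_1>0$ such that, with $u_0:=\max(1,c_1\Delta^{-1/2})$ and $\sup\emptyset:=0$,
$$
d(F,\N)\lesssim\Delta+\frac1\Lambda+\Lambda\sup_{u_0<|u|\le\Lambda}|\varphi(u)|,\qquad\Lambda\ge1 .
$$
\end{itemize}
\end{lemma}

\begin{proof}
We have $\varphi(u)=e^{-u^2/2+R(u)}$, where
$$
R(u):=\int\Big(e^{iuy}-1-iuy+\frac{u^2y^2}2\Big)\Pi(dy),\qquad R'(u)=i\int y\,(e^{iuy}-1-iuy)\,\Pi(dy).
$$
Note that $\mathrm{Re}\,R\ge0$, $|R(u)|\le u^2$ and $|R'(u)|\le2|u|$. Since $R(1)=\eps_1-i\eps_2$, and $|e^v-1|\asymp|v|$ on the complex unit disc, (i) follows.

Splitting the integrals at $|y|=1$ and using Taylor's formula, we find $\int_{|y|\le1}y^3\Pi(dy)=6\eps_2+O(\eps_1)$, and then
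\begin{equation}\label{eq:R}
R'(u)=-3iu^2\eps_2+O\big(\eps_1(|u|+|u|^3)\big),\qquad R(u)=-iu^3\eps_2+O\big(\eps_1(u^2+u^4)\big).
\end{equation}

\noindent\emph{Lower bounds.}
The test functions $\cos(\cdot-x_0)$, $x_0\in\R$, show that $\Delta\le d_{k,\infty}(F,\N)\le d_W(F,\N)$. Write $d_K=d_K(F,\N)$. The Wasserstein distance is the $L^1$ distance between distribution functions, so Chebyshev's inequality gives $\Delta\le\int\min(d_K,x^{-2})\,dx=4\sqrt{d_K}$.

Fix a smooth probability density $\varpi$ supported in $[1,2]$. The function $h(x):=\int e^{iux+u^2/2}\varpi(u)\,du$ belongs to the Schwartz class, and
$$
\Big|\int(e^{R(u)}-1)\varpi(u)\,du\Big|=\big|\E[h(F)]-\E[h(\N)]\big|\le\|h'\|_1\,d_K .
$$
On $[1,2]$ we have $|e^R-1-R|\lesssim\Delta^2\lesssim d_K$, so $|\int R\varpi|\lesssim d_K$. The function $\cos y-1+y^2/2$ increases with $|y|$, hence $\mathrm{Re}\,R\ge\eps_1$ on $[1,2]$ and $\eps_1\lesssim d_K$. Then \eqref{eq:R} gives $|\eps_2|\lesssim d_K$. So $\Delta\lesssim d_K$.

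\smallskip\noindent\emph{Upper bounds.}
Let $D(u):=(\varphi(u)-e^{-u^2/2})/u$ and $J:=|D|+|D'|$. We have
$$
D'(u)=-\Big(u+\frac1u\Big)D(u)+\frac{R'(u)\varphi(u)}u .
$$
By \eqref{eq:R}, if $c_1$ is small enough then $|\varphi(u)|\le2e^{-u^2/4}$ for $|u|\le u_0$. In this range $|uD(u)|\le|R(u)\varphi(u)|$, and so $J(u)\lesssim\Delta(1+u^4)e^{-u^2/4}$. For $|u|\ge1$ we have $J(u)\lesssim|\varphi(u)|$, because $e^{-u^2/2}\le|\varphi(u)|$. Therefore
$$
\|J\|_{L^1(-\Lambda,\Lambda)}+\|J\|_{L^2(-\Lambda,\Lambda)}\lesssim M_\Lambda:=\Delta+\Lambda\sup_{u_0<|u|\le\Lambda}|\varphi(u)| .
$$
Esseen's inequality $d_K\lesssim1/\Lambda+\int_{-\Lambda}^\Lambda|D(u)|\,du$, see \cite[Section~XVI.3]{Feller}, now proves (iii) for $d_K$.

Let $\zeta$ be independent of $F$ and $\N$, with density proportional to $x^{-4}\sin^4(x/4)$. It is centered, has a finite variance, and its characteristic function $\widehat\zeta$ vanishes outside $[-1,1]$. Let $f$ be the difference of the distribution functions of $F+\zeta/\Lambda$ and $\N+\zeta/\Lambda$. Its Fourier transform is $\widehat f(u)=iD(u)\widehat\zeta(u/\Lambda)$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
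$$
d_W(F+\zeta/\Lambda,\N+\zeta/\Lambda)=\|f\|_1\lesssim\|\widehat f\|_2+\|\widehat f\,'\|_2\lesssim M_\Lambda .
$$
Removing $\zeta/\Lambda$ costs at most $2\E[|\zeta|]/\Lambda$ in $d_W$, which proves (iii) for $d_W$. It costs at most $\E[\zeta^2]/\Lambda^2$ in $d_{2,\infty}$, since $\zeta$ is centered. Taking $\Lambda=u_0$ gives $d_{k,\infty}(F,\N)\le d_{2,\infty}(F,\N)\lesssim\Delta$, which completes (ii).
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AJ} O.~Arizmendi and A.~Jaramillo. Convergence of the fourth moment and infinite divisibility: quantitative estimates. \emph{Electron. Commun. Probab.} 19, no.~26, 2014.

\bibitem{Bacry} E.~Bacry, S.~Delattre, M.~Hoffmann and J.-F.~Muzy. Some limit theorems for Hawkes processes and application to financial statistics. \emph{Stochastic Process. Appl.} 123:2475--2499, 2013.

\bibitem{BBNP} H.~Bierm\'e, A.~Bonami, I.~Nourdin and G.~Peccati. Optimal Berry--Esseen rates on the Wiener space: the barrier of third and fourth cumulants. \emph{ALEA} 9:473--500, 2012.

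\bibitem{CMR} L.~Coutin, B.~Massat and A.~R\'eveillac. Normal approximation of functionals of point processes: application to Hawkes processes. arXiv:2407.19806, 2024.

\bibitem{DM} C.~Dellacherie and P.-A.~Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.

\bibitem{Erickson} K.~B.~Erickson. The strong law of large numbers when the mean is undefined. \emph{Trans. Amer. Math. Soc.} 185:371--381, 1973.

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley, 1971.

\bibitem{Hall} P.~Hall. \emph{Rates of Convergence in the Central Limit Theorem}. Pitman, 1982.

\bibitem{HB} P.~Hall and A.~D.~Barbour. Reversing the Berry--Esseen inequality. \emph{Proc. Amer. Math. Soc.} 90:107--110, 1984.

\bibitem{HO} A.~G.~Hawkes and D.~Oakes. A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.} 11:493--503, 1974.

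\bibitem{HHKR} C.~Hillairet, L.~Huang, M.~Khabou and A.~R\'eveillac. The Malliavin--Stein method for Hawkes functionals. arXiv:2104.01583, 2021.

\bibitem{HX} U.~Horst and W.~Xu. Functional limit theorems for Hawkes processes. arXiv:2401.11495, 2024.

\bibitem{KPR} M.~Khabou, N.~Privault and A.~R\'eveillac. Normal approximation of compound Hawkes functionals. arXiv:2209.03621, 2022.

\bibitem{KT} M.~Khabou and G.~L.~Torrisi. Gaussian approximation and moderate deviations of Poisson shot noises with application to compound generalized Hawkes processes. arXiv:2409.06394, 2024.

\bibitem{Massat1} B.~Massat. Limit theorems for non linear (compound marked) Hawkes processes. arXiv:2601.18236, 2026.

\bibitem{Massat2} B.~Massat. Gaussian approximation for the integrated intensity of counting processes: application to Hawkes processes. arXiv:2610.19737, 2026.

\bibitem{NV} L.~Neufcourt and F.~Viens. A third-moment theorem and precise asymptotics for variations of stationary Gaussian sequences. \emph{ALEA} 13:239--264, 2016.

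\bibitem{NP} I.~Nourdin and G.~Peccati. The optimal fourth moment theorem. \emph{Proc. Amer. Math. Soc.} 143:3123--3133, 2015.

\bibitem{PSTU} G.~Peccati, J.~L.~Sol\'e, M.~S.~Taqqu and F.~Utzet. Stein's method and normal approximation of Poisson functionals. \emph{Ann. Probab.} 38:443--478, 2010.

\bibitem{Torrisi} G.~L.~Torrisi. Gaussian approximation of nonlinear Hawkes processes. \emph{Ann. Appl. Probab.} 26:2106--2140, 2016.

\end{thebibliography}

\end{document}
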